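\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\cp}{\mathsf{copy}}
\newcommand{\jp}{\mathsf{jump}}

\title{Disambiguating B\"uchi Automata Costs $2^{\Theta(n\log n)}$ States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every B\"uchi automaton is equivalent to an unambiguous one. The known
translations turn $n$ states into $2^{O(n\log n)}$ states. However, the known
lower bound is only the $2^{\Omega(n)}$ inherited from finite words, and $3^n$
states suffice when $n$ accepting runs per word are tolerated. This paper
closes the gap by showing that disambiguation requires $n^{(1/3-o(1))n}$
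states. More generally, for all $1\le d\le n$, reducing the number of
accepting runs per word to $d$ costs $2^{\Theta(n\log(2n/d))}$ states. The
lower bounds hold over a fixed alphabet, even if the resulting automaton may
use any Muller condition on its transitions. Both bounds come from rankings of
run graphs in which few threads pass through wide layers.
\end{abstract}

\section{Introduction}

An automaton is \emph{unambiguous} if no word has two accepting runs, and
\emph{$d$-ambiguous} if no word has more than $d$. Unlike deterministic
B\"uchi automata, unambiguous ones recognize all $\omega$-regular
languages~\cite{Arn}. They can still replace deterministic automata in the
model checking of Markov chains~\cite{Bai}.

A basic question is how many states it takes to make an $n$-state B\"uchi
automaton unambiguous. K\"ahler and Wilke~\cite{KW} gave a translation with
$4(3n)^n$ states. Karmarkar, Joglekar, and Chakraborty~\cite{KJC} improved
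this to $O(n(0.76n)^n)$ by means of rankings. L\"oding and Pirogov~\cite{LP}
showed that $3^n$ states are enough for an $n$-ambiguous automaton.

Much less is known about lower bounds. The bound $\Omega((n-1)!)$ of~\cite{KJC}
concerns \emph{strongly} unambiguous automata, which must remain unambiguous
when all states are made initial. The factorial lower bounds for
complementation~\cite{Mic,Yan} do not carry over either, since an unambiguous
automaton need not certify rejection. To our knowledge, the best lower bound
for ordinary unambiguity is of order $2^n$, as for finite
words~\cite{KJC,Leu}, and it has been open whether $2^{O(n)}$ states suffice.

This paper shows that they do not: $n^{(1/3-o(1))n}$ states are necessary
(Theorem~\ref{thm:unamb}). In fact, we determine the whole trade-off between
size and ambiguity, up to a constant factor in the exponent. For $1\le d\le
n$, ambiguity $d$ costs
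\[
  2^{\Theta(n\log(2n/d))}
\]
states (Theorem~\ref{thm:main}). Thus ambiguity $n^{0.99}$ still costs
$2^{\Theta(n\log n)}$ states, and every translation with $2^{O(n)}$ states has
ambiguity $\Omega(n)$, as the one in~\cite{LP} does.

Our rankings resemble those with which Gutierrez, Klaedtke, and
Lange~\cite{GKL} collapse the $\mu$-calculus alternation hierarchy over
bottlenecked graphs. They observe that the number of ranks in the construction
of Kupferman and Vardi~\cite{KV} depends only on the width of the bottlenecks,
whose removal leaves no infinite path. The size of the layers in between is
irrelevant. A similar pattern appears in our run graphs. For the upper bound, we rank only a
band of the run graph that has no infinite path once $\lceil n/d\rceil$
threads are removed. A level of the band may have $n$ vertices, but $O(n/d)$
ranks suffice. For the lower bound, we use run graphs in which bottlenecks
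alternate with arbitrarily ranked layers. A $d$-ambiguous automaton must keep
track of an $\Omega(1/d)$ fraction of the bottleneck, and for this it must
store a constant fraction of the bits of the ranks in a layer.

Several tools are borrowed. Profiles come from~\cite{KW,FKVW}, and following a
single branch with two sets of states from~\cite{LP}. The witness automaton
is a variant of Yan's full automata~\cite{Yan}. Minimal idempotents play the
role of Sipser's generic words~\cite{Sip}. One counting step resembles the
coding lemma of~\cite{PPZ}. For large $d$ we use Bochert's commutator argument
(see~\cite{DM}) and, like Barrington~\cite{Bar}, the group $A_5$.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:upper} gives the
translation. Section~\ref{sec:loops} studies the loops of $d$-ambiguous
automata. The lower bounds follow in Section~\ref{sec:lower}, and
Section~\ref{sec:concl} lists what remains open.

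\section{Preliminaries}\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$. Logarithms are binary, and permutations
act on the right.

\paragraph{Automata}
An \emph{automaton} over a finite alphabet $\Sigma$ consists of a finite set
$Q$ of states, a set of initial states, transitions $\Delta\subseteq
Q\times\Sigma\times Q$, and a family of \emph{accepting} subsets of $\Delta$.
A \emph{run} is an infinite path from an initial state. It is accepting iff
the transitions that it takes infinitely often form an accepting set. In a
\emph{B\"uchi automaton}, a run is accepting iff it visits a given set
$F\subseteq Q$ infinitely often.

For $u\in\Sigma^*$, we write $q\go{u}q'$ if some path from $q$ to $q'$ is
labeled by $u$. If $q=q'$, the path is a \emph{$u$-loop} and $q$ is a
\emph{$u$-state}.

\paragraph{Idempotent Words}
Given an automaton, let $u\equiv v$ if, for all $q,q'\in Q$ and
$T\subseteq\Delta$, the word $u$ labels a path from $q$ to $q'$ with
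transition set exactly $T$ iff $v$ does. This is a congruence of finite index.
A word $u$ is \emph{idempotent} iff $uu\equiv u$. We fix $M\ge2$ such that
$u^M$ is idempotent for all $u$. For idempotent words, $y\preceq z$ means that
$zy\equiv y\equiv yz$.

We use the following standard fact.

\begin{lemma}\label{lem:group}
Every nonempty finite semigroup $H$ has an idempotent $e$ such that $eHe$ is a
group with identity $e$.
\end{lemma}
\begin{proof}
Choose an idempotent $e$ with $|eHe|$ minimal. If $e'\in eHe$ is idempotent,
then $e'He'\subseteq eHe$, so the two sets are equal and $e=e'e=e'$. A finite
monoid with only one idempotent is a group.
\end{proof}

\section{From B\"uchi Automata to Automata with Bounded Ambiguity}
\label{sec:upper}

In this section, $\A$ is a B\"uchi automaton with $n$ states, at least one of
them initial, and $w\in[n]$.

\subsection{Rankings}

Fix an infinite input word. Its \emph{run graph} has a vertex $(q,t)$ whenever
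$q$ is reachable on the first $t$ letters, and edges given by the transitions.
A path $q_0\dots q_t$ from an initial state yields the word in $\{0,1\}^t$
whose $i$th bit is $1$ iff $q_i\in F$. The \emph{profile} $h(q,t)$ is the
lexicographically greatest word obtained from a path to $(q,t)$. We write
$\beta|t$ for the prefix of $\beta$ of length $t$. For every edge,
\begin{equation}\label{eq:profile}
  h(q,t)\le h(q',t+1)|t\,,
\end{equation}
and every vertex $(q',t+1)$ has a predecessor for which equality holds.

A \emph{branch} is a word in $\{0,1\}^\omega$ all of whose prefixes are
profiles. It is \emph{accepting} iff it contains infinitely many $1$s. There
are at most $n$ branches, as each level has at most $n$ profiles. We include
the proof of the following known facts~\cite{KW,FKVW}.

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item[(a)] For every branch $\beta$, some run has profile $\beta|t$ at each
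  time $t$.
\item[(b)] The profiles $h_t$ along an infinite path converge bitwise to a
  branch $\gamma$, and $h_t\le\gamma|t$. If $\gamma$ is not accepting, then
  $h_t=\gamma|t$ for all large $t$.
\item[(c)] The input is accepted iff some branch is accepting.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the equality case of~\eqref{eq:profile} and K\"onig's
lemma. For (b), each sequence $(h_t|s)_{t\ge s}$ is nondecreasing
by~\eqref{eq:profile}. This gives $\gamma$ and the inequality. If $\gamma$ has
only $0$s after position $s$, then $h_t|s=\gamma|s$ also implies
$h_t\ge\gamma|t$. Part (c) follows from (a) and (b), since the last bit of
$h(q,t)$ tells whether $q\in F$.
\end{proof}

\begin{definition}
A \emph{band} is a sequence of branches $\beta_1>\dots>\beta_j$ with $j\in[w]$
in which $\beta_j$ is accepting and no other member is. It is \emph{complete}
iff no further branch lies between $\beta_1$ and $\beta_j$ and, in case $j<w$,
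no branch is greater than $\beta_1$.
\end{definition}

The \emph{ranking} of a band maps the vertices to $\{0,\dots,2j\}$ by
\[
  f(q,t):=\bigl|\{i:\beta_i|t>h(q,t)\}\bigr|
         +\bigl|\{i:\beta_i|t\ge h(q,t)\}\bigr|\,.
\]
Once the prefixes $\beta_i|t$ are distinct, rank $2i-1$ means that the profile
is $\beta_i|t$, and the even ranks stand for the gaps. The \emph{inner} ranks
are $2,4,\dots,2j-2$, together with $0$ if $j<w$. Adapting the terminology
of~\cite{GKL}, we call $f$ \emph{safe} iff no infinite path eventually stays
in one inner rank.

\begin{lemma}\label{lem:safe}
A band is complete iff its ranking is safe.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:profile}(a), a branch that violates completeness yields a
path that stays in an inner rank. Conversely, let a path stay in the inner
rank $2i$, and let $\gamma$ be the limit of its profiles $h_t$. For large $t$
we have $\gamma|t\ge h_t>\beta_{i+1}|t$, so $\gamma>\beta_{i+1}$. If $i=0$,
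this violates completeness. Otherwise $h_t<\beta_i|t$ for large $t$, so
$\gamma\le\beta_i$. As $\beta_i$ is not accepting,
Lemma~\ref{lem:profile}(b) excludes equality.
\end{proof}

\subsection{Construction}

\begin{theorem}\label{thm:upper}
There is an $\lceil n/w\rceil$-ambiguous B\"uchi automaton that is equivalent
to $\A$ and has at most $2^{w+2}(4w+2)^n$ states.
\end{theorem}
\begin{proof}
A complete band is determined by its accepting member. The greatest accepting
branch, if there is one, belongs to a complete band. The accepting members of
two complete bands are at least $w$ places apart in the ordered list of
branches. Hence an accepted word has between $1$ and $\lceil n/w\rceil$
complete bands, and a rejected word has none. We build an automaton whose
accepting runs correspond bijectively to complete bands.

The automaton chooses $j\in[w]$ initially and guesses one bit of each of
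$\beta_1,\dots,\beta_j$ per step. It stores the ranks on the current level,
giving unreachable states rank $2j$. It also stores which consecutive prefixes
$\beta_i|t$ are still equal. Given this equality pattern, the ranks determine,
and are determined by, the sets
\[
  X_i=\{q:h(q,t)>\beta_i|t\}\quad\text{and}\quad
  Y_i=\{q:h(q,t)\ge\beta_i|t\}\,.
\]
Initially, $X_i$ is empty and $Y_i$ is the set of initial states. Let $\delta$
be the successor map of the current letter, and put
$Z_i:=\delta(X_i)\cup(\delta(Y_i)\cap F)$. The next value of $(X_i,Y_i)$ is
$(Z_i,\delta(Y_i))$ if the bit of $\beta_i$ is $0$, and $(\delta(X_i),Z_i)$ if
it is $1$. A guess is allowed only if it preserves
$\beta_1|t\ge\dots\ge\beta_j|t$ and $X_i\ne Y_i$ for all $i$. The latter
condition says that $\beta_i$ is a branch.

Call a step \emph{early} if some $\beta_i$ with $i<j$ receives a $1$, or if
two prefixes are still equal afterwards. The automaton has two phases, and it
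may start in either. It can pass from the first to the second only in an early
step, and early steps are forbidden in the second. If there are finitely many
early steps, there is thus exactly one way to end up in the second phase.
Otherwise there is none.

Finally, the automaton keeps a set $O\subseteq Q$, initially empty. If $O$ is
empty and $\beta_j$ receives a $1$, then $O$ is \emph{reset} to the states of
inner rank on the new level. Otherwise each $q\in O$ is replaced by those of
its successors that have the same rank as $q$. By K\"onig's lemma, there are
infinitely many resets iff $\beta_j$ is accepting and the ranking is safe. A
flag records whether the last step was a reset, and the accepting states are
the flagged states of the second phase. Lemma~\ref{lem:safe} now gives the
bijection.

The number of states is at most
$\sum_{j=1}^{w}(2j+1)^n\cdot2^{j-1}\cdot2^n\cdot4\le2^{w+2}(4w+2)^n$.
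\end{proof}

\section{Loops in Automata with Bounded Ambiguity}\label{sec:loops}

From now on, $\B$ is a $d$-ambiguous automaton with $N$ states. The relations
$\go{u}$ and $\equiv$, and hence loops and idempotence, refer to $\B$. We
assume that every state occurs in an accepting run, since other states can be
deleted.

\subsection{Common Loops}

The first lemma excludes the usual patterns of unbounded ambiguity~\cite{WS}.

\begin{lemma}\label{lem:paths}
Let $u$ be a finite word.
\begin{enumerate}
\item[(a)] At most $d$ paths between two given states are labeled by $u$.
\item[(b)] Each state has at most one $u$-loop.
\item[(c)] If $q$ and $q'$ are $u$-states and $q\go{u}q'$, then $q=q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Paths as in (a) extend, by a common prefix and suffix, to distinct accepting
runs on one word. If (b) or (c) failed, then $u^t$ would label at least $t$
paths between two fixed states, for every $t$.
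\end{proof}

\begin{lemma}\label{lem:nested}
Let $e_r\preceq\dots\preceq e_0$ be idempotent words.
\begin{enumerate}
\item[(a)] If $q\go{e_r}q'$, then $q\go{e_r}s\go{e_r}q'$ for a state $s$ that
  is an $e_i$-state for all $i\le r$.
\item[(b)] Every $e_r$-state is an $e_i$-state for all $i\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $e_r\equiv e_r^{N+2}$, the pigeonhole principle gives an $e_r$-state
$s_0$ with $q\go{e_r}s_0\go{e_r}q'$. This proves (a) for $r=0$. For $r>0$ we
have $e_r\equiv e_re_{r-1}e_r$, so
$s_0\go{e_r}a\go{e_{r-1}}b\go{e_r}s_0$ for some states $a,b$. By induction,
$a\go{e_{r-1}}s\go{e_{r-1}}b$, where $s$ is an $e_i$-state for all $i<r$.
Then $s_0\go{e_r}s\go{e_r}s_0$, so $s$ is as required. For (b), apply (a) with
$q=q'$ and use Lemma~\ref{lem:paths}(c).
\end{proof}

\subsection{Idle Words}

Let $R$ be a nonempty set of nonempty words that is closed under
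concatenation. A \emph{base} of $R$ is an idempotent word $z\in R$ with
$(zuz)^M\equiv z$ for all $u\in R$. Bases exist by Lemma~\ref{lem:group}. Fix
one. For a $z$-state $q$, let $T_q$ be the transition set of its $z$-loop. A
word $x$ is \emph{idle at $q$} iff $q$ has an $x$-loop that uses only
transitions in $T_q$.

\begin{lemma}\label{lem:idle}
If $u\in R$, then a $u$-loop at a $z$-state $q$ uses only transitions in
$T_q$.
\end{lemma}
\begin{proof}
Let $T$ be its transition set. Then $q$ has a $(zuz)^M$-loop, and hence a
$z$-loop, with transition set $T_q\cup T$. The $z$-loop is unique.
\end{proof}

The next lemma is the only place where the value of $d$ matters. Its idea is
that runs which ignore each other's reasons for accepting can be combined on
one word.

\begin{lemma}\label{lem:notice}
Suppose that $\B$ accepts no word with suffix $z^\omega$. Let $(x_i)_{i\in I}$
be a nonempty finite family of words such that $\B$ accepts each
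$(zx_iz)^\omega$. Then there is a $z$-state at which $x_i$ is not idle for at
least $|I|/(3d)$ indices $i$.
\end{lemma}
\begin{proof}
Put $y_i:=(zx_iz)^M$, so that $y_i\preceq z$. By idempotence, an accepting run
on $y_i^\omega$ yields a state $q_i$ that is reachable on $y_i$ and has a
$y_i$-loop with an accepting transition set $U_i$. By
Lemma~\ref{lem:nested}(b), $q_i$ is a $z$-state. Since $zy_i\equiv y_i$ and
loops are unique, $T_{q_i}\subseteq U_i$. The same equivalence and
Lemma~\ref{lem:nested}(a) give a $z$-state $p_i$ that is reachable on $z$ and
satisfies $p_i\go{y_i}q_i$.

The word $x_i$ is not idle at $q_i$. Otherwise $U_i=T_{q_i}$ by the uniqueness
of loops, and $\B$ would accept $y_iz^\omega$.

Order $I$ linearly. Call $i<j$ \emph{compatible} iff $x_j$ is idle at $q_i$
and $x_i$ is idle at both $p_j$ and $q_j$. In this case $q_i\ne q_j$. For
pairwise compatible indices $i_1<\dots<i_r$, consider the word
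\[
  z\,(y_{i_1}\cdots y_{i_r})^\omega.
\]
Each of these indices $i$ gives a run on it. The run moves to $p_i$ on $z$,
loops there until the first $y_i$, and moves to $q_i$ on that factor. From
then on it takes the accepting loop on $y_i$, and loops within $T_{q_i}$ on
the other factors. The transitions taken infinitely often are exactly those in
$U_i$. These runs are accepting and distinct, so $r\le d$.

Let $b$ be the maximal number of indices that are not idle at a single
$z$-state. At most $|I|(b-1)$ pairs are incompatible because of a state $q_i$.
After reversing the order if necessary, at most $|I|b/2$ pairs are
incompatible because of a state $p_j$. So the incompatibility graph has
average degree at most $3b-2$. By Tur\'an's theorem, it has an independent set
of size at least $|I|/(3b-1)$. Hence $b\ge|I|/(3d)$.
\end{proof}

\subsection{Hidden Tests}\label{sec:tests}

We now construct words that a small automaton fails to notice. Let $S$ be a
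finite ordered set of at least two \emph{ranks}. Suppose that a word
$t_{p,c}$, called a \emph{test}, is given for every \emph{position} $p\in[m]$
and every $c\in S$. For $\varphi\colon[m]\to S$, the test $t_{p,c}$ is
\emph{strict} iff $c<\varphi(p)$.

For finite sequences $\tau$ of pairs $(p,c)$, define idempotent words by
\[
  E(\text{empty sequence}):=\varepsilon\,,\qquad
  E(\tau\,(p,c)):=\bigl(E(\tau)\,t_{p,c}\,E(\tau)\bigr)^M .
\]
Note that $E(\tau\,(p,c))\preceq E(\tau)$. Let $\tau_\varphi$ list the pairs
$(p,c)$ with $c<\varphi(p)$ in lexicographic order. Let $\tau_{\varphi,p}$
consist of the entries of $\tau_\varphi$ with position at most $p$, followed
by $(p,\varphi(p))$. Put
\[
  e_\varphi:=E(\tau_\varphi)\quad\text{and}\quad
  \ell_{\varphi,p}:=E(\tau_{\varphi,p})\,.
\]
Thus $e_\varphi$ is a product of strict tests. The word $\ell_{\varphi,p}$ is
a product of strict tests and of at least one copy of $t_{p,\varphi(p)}$. By
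Lemma~\ref{lem:nested}(a), every path on $e_\varphi e_\varphi$ can be
\emph{rerouted}: some path with the same label and endpoints is in an
$e_\varphi$-state between the two factors.

Let $D\subseteq[m]$ be nonempty, and let $\Phi$ be the set of all
$\varphi\colon[m]\to S$ with prescribed values outside $D$. Suppose that an
$e_\varphi$-state $s(\varphi)$ is chosen for each $\varphi\in\Phi$. A position
$p\in D$ is \emph{hidden} for $\varphi$ iff there is a \emph{witness}
$\psi\in\Phi$ with
\[
  s(\psi)=s(\varphi),\qquad \psi(p')=\varphi(p')\text{ for all }p'<p,
  \qquad \psi(p)>\varphi(p)\,.
\]
Otherwise $p$ is \emph{exposed}.

\begin{lemma}\label{lem:hidden}
\begin{enumerate}
\item[(a)] If $p$ is hidden for $\varphi$ with witness $\psi$, then
  $s(\varphi)$ has an $\ell_{\varphi,p}$-loop, and $\ell_{\varphi,p}$ is a
  product of tests that are strict for $\psi$.
\item[(b)] If $p$ is exposed for $\varphi$ for a fraction $\theta$ of the
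  pairs $(\varphi,p)\in\Phi\times D$, then $\log N\ge|D|(\theta\log|S|-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the sequence $\tau_{\varphi,p}$ is a prefix of $\tau_\psi$. Apply
Lemma~\ref{lem:nested}(b) to the $e_\psi$-state $s(\psi)$.

For (b), we can recover $\varphi$ from $s(\varphi)$, the set of exposed
positions, and the values at the hidden positions. Indeed, proceeding from
left to right, the value at an exposed position is the greatest one that is
consistent with $s(\varphi)$ and the earlier values. Taking entropies for a
uniformly random $\varphi$ gives
\[
  |D|\log|S|\le\log N+|D|+(1-\theta)|D|\log|S|\,.\qedhere
\]
\end{proof}

\section{Lower Bound Results}\label{sec:lower}

For $n\ge3$, the B\"uchi automaton $\A_n$ has the initial states $1,\dots,n-1$
and one further state $\star$, which is the only accepting state. It has six
letters. Two of them act as permutations that generate the symmetric group on
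$[n-1]$. With $\mathit{id}$ the identity relation on $[n-1]$, the other four
have the transition relations
\[
  \mathit{id}\setminus\{(1,1)\},\qquad \mathit{id}\cup\{(1,2)\},\qquad
  \mathit{id}\cup\{(1,\star)\},\qquad \mathit{id}\cup\{(\star,2)\}\,.
\]
By conjugating with permutations, we obtain the following words for distinct
$a,b\in[n-1]$.
\begin{itemize}
\item A word that \emph{erases} $a$. Its relation is
  $\mathit{id}\setminus\{(a,a)\}$.
\item A word $\cp(a,b)$ with relation $\mathit{id}\cup\{(a,b)\}$.
\item A word $\jp(a,b)$, made from the last two letters, with the same
  relation. Here the path from $a$ to $b$ visits $\star$.
\end{itemize}
No other path on these words visits $\star$. In the following, $\B$ is
equivalent to $\A_n$. We designate some states of $\A_n$ as \emph{anchors} and
write $\kappa$ for a word that erases all other states in $[n-1]$. Each
occurrence of $\kappa$ creates a bottleneck in the run graph.

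\subsection{Unambiguous Automata}

\begin{theorem}\label{thm:unamb}
Let $n=k+m+1$ with $k\ge2$ and $m\ge1$. Every $d$-ambiguous automaton
equivalent to $\A_n$ has at least $\bigl(k^{1/(3d)}/2\bigr)^m$ states. In
particular, every unambiguous one has at least $n^{(1/3-o(1))n}$ states.
\end{theorem}
\begin{proof}
Divide $[n-1]$ into anchors $a_1,\dots,a_k$ and states $b_1,\dots,b_m$. Let
$S:=[k]$ and $t_{p,c}:=\jp(b_p,a_c)$. For $\varphi\colon[m]\to S$, put
\[
  \lambda_\varphi:=\kappa\,\cp(a_{\varphi(1)},b_1)\cdots
  \cp(a_{\varphi(m)},b_m)\,.
\]
A \emph{layer} is a word $\lambda_\varphi u$, where $u$ is a product of tests
that are strict for $\varphi$. Let $R$ be the set of nonempty products of
layers, and let $z$ be a base of $R$.

Within a layer, give $a_c$ rank $c$ and $b_p$ rank $\varphi(p)$. An infinite
path of $\A_n$ is at an anchor between any two layers. Its rank never
increases, and it drops at every visit of $\star$. Hence no word with suffix
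$z^\omega$ is accepted.

Let $v_\varphi:=z\,(z\lambda_\varphi e_\varphi e_\varphi z)^{M-1}$, so that
$z\lambda_\varphi e_\varphi e_\varphi v_\varphi\equiv z$. Define
\[
  x_{\varphi,p}:=z\,\lambda_\varphi\,e_\varphi\,\ell_{\varphi,p}\,
  e_\varphi\,v_\varphi\,.
\]
On this word, $\A_n$ can move from $a_{\varphi(p)}$ to $b_p$ and return
through $\star$ by the test $t_{p,\varphi(p)}$. So $(zx_{\varphi,p}z)^\omega$
is accepted. By Lemma~\ref{lem:notice}, there is a $z$-state $q$ at which
$x_{\varphi,p}$ is not idle for a fraction at least $1/(3d)$ of the pairs
$(\varphi,p)$.

For each $\varphi$, the state $q$ has a loop on
$z\lambda_\varphi e_\varphi e_\varphi v_\varphi$. After rerouting, this loop
is in an $e_\varphi$-state $s(\varphi)$ between the two displayed factors
$e_\varphi$. It uses only transitions in $T_q$, by Lemma~\ref{lem:idle}.

Take $D=[m]$, and let $p$ be hidden for $\varphi$ with witness $\psi$. By
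Lemma~\ref{lem:hidden}(a), there is an $\ell_{\varphi,p}$-loop at
$s(\varphi)=s(\psi)$. Inserting it into the loop for $\psi$ gives a loop at
$q$ whose label lies in $R$. So it too uses only transitions in $T_q$.
Inserting it into the loop for $\varphi$ now shows that $x_{\varphi,p}$ is
idle at $q$.

Thus $\theta\ge1/(3d)$, and Lemma~\ref{lem:hidden}(b) gives the first claim.
For the second, take $d=1$ and $k=\lceil n/\log n\rceil$.
\end{proof}

\subsection{Automata with Bounded Ambiguity}

The exponent in Theorem~\ref{thm:unamb} decays like $1/d$, because a run may
watch only a few of the positions. To prevent this, we make the threads of the
bottleneck themselves travel through the layers.

Let $k:=\lfloor(n-1)/10\rfloor\ge1$. Choose distinct anchors $a_{c,i}$ and
states $b_{p,i}$, for $c,p\in[k]$ and $i\in[5]$. Let $P$ be the set of words
$u$ over the first four letters whose relation in $\A_n$ satisfies the
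following.
\begin{itemize}
\item It only contains pairs $(a_{c,i},a_{c',i'})$ with $c'\le c$.
\item For each $c$, the pairs $(i,i')$ for which it contains
  $(a_{c,i},a_{c,i'})$ form a permutation $\sigma_c(u)$ in the alternating
  group $A_5$.
\end{itemize}
The set $P$ is closed under concatenation, and each $\sigma_c$ is a
homomorphism onto $A_5$.

Identify two words of $P$ if they are $\equiv$-equivalent and agree under all
$\sigma_c$. By Lemma~\ref{lem:group}, there is an idempotent word $e\in P$
such that the classes of the words in $ePe$ form a group $G$ with identity
$e$. Each $\sigma_c$ maps $G$ onto $A_5$. We denote elements of $G$ by words
that represent them.

\begin{lemma}\label{lem:action}
\begin{enumerate}
\item[(a)] For each $e$-state $r$ and $g\in G$, exactly one $e$-state $rg$
  satisfies $r\go{g}rg$. This defines an action of $G$.
\item[(b)] For every orbit $O$ and every word $u$, not necessarily in $P$, at
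  most $|O|$ pairs $(r,r')\in O^2$ satisfy $r\go{u}r'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $geg^{-1}\equiv e$, Lemma~\ref{lem:nested}(a) gives an $e$-state $r'$
with $r\go{g}r'\go{g^{-1}}r$. If also $r\go{g}r''$ for an $e$-state $r''$,
then $r'\go{e}r''$. So $r'=r''$ by Lemma~\ref{lem:paths}(c). The laws of an
action follow from uniqueness.

For (b), let there be $\rho|O|$ such pairs. Choose $g_1,\dots,g_t\in G$
independently and uniformly. Each $g_i$ sends a given state of $O$ to a
uniformly random one. So the expected number of paths labeled
$ug_1\cdots ug_t$ is at least $|O|\rho^t$. By Lemma~\ref{lem:paths}(a), it is
at most $dN^2$ for all $t$. Hence $\rho\le1$.
\end{proof}

An orbit $O$ \emph{sees} $c\in[k]$ iff every $g\in G$ with $\sigma_c(g)\ne1$
moves some state of $O$.

\begin{lemma}\label{lem:sees}
Let $c\in[k]$.
\begin{enumerate}
\item[(a)] If $O$ sees $c$, then every $g$ with $\sigma_c(g)\ne1$ moves at
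  least $\frac29|O|$ states of $O$.
\item[(b)] There is an $x_c\in G$ such that $\sigma_c(x_c)$ maps $1$ to $2$
  and $x_c$ fixes all states in the orbits that do not see $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose such a $g$ for which the set $B\subseteq O$ of moved states is
smallest. For a uniformly random $h\in G$, the conjugate $g':=h^{-1}gh$ moves
the set $Bh$, and $C:=B\cap Bh$ has expected size $|B|^2/|O|$. A nontrivial
element of $A_5$ has at least $12$ conjugates and commutes with at most $4$
nontrivial elements. So $\sigma_c(g)$ and $\sigma_c(g')$ fail to commute with
probability at least $2/3$. For some such $h$ we have
$|C|\le\frac32|B|^2/|O|$. The commutator $g^{-1}g'^{-1}gg'$ then has a
nontrivial image under $\sigma_c$, and it fixes all states of $O$ outside
$C\cup Cg\cup Cg'$. By minimality, $0<|B|\le\frac92|B|^2/|O|$.

For (b), suppose that $O$ does not see $c$. The kernel of the action on $O$ is
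normal in $G$ and has a nontrivial image under $\sigma_c$. As $A_5$ is simple,
this image is $A_5$. If two normal subgroups $K,K'$ have image $A_5$, then so
does $K\cap K'\supseteq[K,K']$, since $[A_5,A_5]=A_5$. Thus the intersection
of all these kernels has image $A_5$.
\end{proof}

We show next that some orbit sees a large part of the bottleneck, and then
that this is expensive.

\begin{lemma}\label{lem:many}
Some orbit sees at least $k/(3d)$ elements of $[k]$.
\end{lemma}
\begin{proof}
Let $P_0$ consist of the $u\in P$ with $\sigma_c(u)=1$ for all $c$. Note that
$e\in P_0$. Put $J:=\prod_{c=1}^k\jp(a_{c,2},a_{c,1})$. Let $R$ be the set of
words $eue$, where $u$ is a product of words from $P_0\cup\{J\}$ that uses
$J$. Let $z$ be a base of $R$. Since $z\preceq e$, every $z$-state is an
$e$-state.

Rank the anchors $a_{c,i}$ by the lexicographic order of $(c,i)$. The words in
$P_0\cup\{J\}$ lead from anchors to anchors. They never increase the rank, and
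they decrease it on paths through $\star$. So no word with suffix $z^\omega$
is accepted. On the other hand, $(zx_cz)^\omega$ is accepted. Indeed, $\A_n$
can go from $a_{c,2}$ through $\star$ to $a_{c,1}$ on $z$, return to $a_{c,2}$
on $x_c$, and loop on $z$.

Suppose that $x_c$ fixes the $z$-state $q$. Its $x_c$-loop is then part of a
loop labeled $zx_c^{60}z\in R$. By Lemma~\ref{lem:idle}, $x_c$ is idle at $q$.
Hence, if $x_c$ is not idle at $q$, then the orbit of $q$ sees $c$. Now apply
Lemma~\ref{lem:notice} to $(x_c)_{c\in[k]}$.
\end{proof}

\begin{lemma}\label{lem:cost}
If an orbit $O$ sees all elements of a set $S\subseteq[k]$ of size $j$, where
$2\le j<k$, then $\log N\ge(k-j)\bigl(\frac1{10}\log j-1\bigr)$.
\end{lemma}
\begin{proof}
Choose $\gamma_1,\dots,\gamma_k\in A_5$ independently and uniformly. We use
Section~\ref{sec:tests} with $m=k$ and the tests
\[
  t_{p,c}:=\prod_{i=1}^5\cp(b_{p,i},a_{c,i\gamma_p})\qquad(c\in S)\,.
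\]
For $\varphi\colon[k]\to S$, the word $\lambda_\varphi$ now consists of
$\kappa$, then all words $\cp(a_{\varphi(p),i},b_{p,i})$, and then a word that
erases the anchors $a_{c,i}$ with $c\in S$. After $\lambda_\varphi$, a strict
test only completes paths along which the first index of the anchor decreases.
The test $t_{p,\varphi(p)}$ reconnects the anchors of index $\varphi(p)$ to
themselves, by the permutation $\gamma_p$.

Independently of the $\gamma_p$, choose $(p_0,\dots,p_j,\varphi,h)$ uniformly
subject to the following: the $p_l$ are distinct positions, $0\le h\le j$, and
$\varphi$ maps $\{p_l:l\ne h\}$ bijectively onto $S$. Let $c:=\varphi(p_h)$,
and let $h'$ be the other index with $\varphi(p_{h'})=c$. The distribution is
invariant under exchanging $h$ and $h'$. Put
\[
  u:=e\,\lambda_\varphi\,e_\varphi\,
  (\ell_{\varphi,p_0}e_\varphi)\cdots(\ell_{\varphi,p_j}e_\varphi)\,
  \kappa\,e\,.
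\]
Obtain $g$ from $u$ by deleting the factor $\ell_{\varphi,p_h}$, and $g'$ by
deleting $\ell_{\varphi,p_{h'}}$ instead. In both words, each index in $S$ is
reconnected through exactly one position. So $g,g'\in ePe$, with
$\sigma_c(g)=\gamma_{p_{h'}}$ and $\sigma_c(g')=\gamma_{p_h}$. These values
differ with probability $59/60$. In that case, $g$ and $g'$ disagree on at
least $\frac29|O|$ states of $O$, by Lemma~\ref{lem:sees}(a).

If they disagree on $t$ states, then the pairs $(r,rg)$ and $(r,rg')$ with
$r\in O$ form a set of size $|O|+t$. By Lemma~\ref{lem:action}(b), at least
$t$ of these pairs are not connected by $u$. By symmetry, a uniformly random
$r\in O$ therefore satisfies
\begin{equation}\label{eq:fail}
  \Pr\bigl[\text{not }r\go{u}rg\bigr]\;\ge\;
  \frac12\cdot\frac{59}{60}\cdot\frac29\;>\;\frac1{10}\,.
\end{equation}
Fix $r$, $h$, all $\gamma_p$, and the values $p_l$ and $\varphi(p_l)$ for
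$l\ne h$, in such a way that the conditional probability still exceeds $1/10$.
Let $D$ be the set of the remaining $k-j$ positions. The pair $(\varphi,p_h)$
is now uniform on $\Phi\times D$, and the word $g$ depends on $\varphi$ but
not on $p_h$.

At the place of the deletion, $g$ has the factor $e_\varphi e_\varphi$. For
each $\varphi\in\Phi$, reroute a path $r\go{g}rg$ so that it is in an
$e_\varphi$-state $s(\varphi)$ at this place. If $p_h$ is hidden for
$\varphi$, then Lemma~\ref{lem:hidden}(a) lets us insert an
$\ell_{\varphi,p_h}$-loop there, which gives $r\go{u}rg$. Hence $\theta>1/10$,
and Lemma~\ref{lem:hidden}(b) completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k=\lfloor(n-1)/10\rfloor\ge1$. If a $d$-ambiguous automaton with $N$
states is equivalent to $\A_n$, then
\[
  \log N\ge\frac{k}{20}\Bigl(\log\frac{k}{3d}-10\Bigr)\,.
\]
\end{theorem}
\begin{proof}
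We may assume $k/(3d)>2^{10}$. Then $j:=\lceil k/(3d)\rceil$ satisfies
$2^{10}<j\le k/2$. Apply Lemmas~\ref{lem:many} and~\ref{lem:cost}.
\end{proof}

\subsection{The Trade-Off}

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that the following holds for all $n\ge3$
and $d\in[n]$.
\begin{enumerate}
\item[(a)] Every B\"uchi automaton with $n$ states is equivalent to a
  $d$-ambiguous B\"uchi automaton with at most $2^{c_1n\log(2n/d)}$ states.
\item[(b)] For some B\"uchi automaton with $n$ states and at most six letters,
  every equivalent $d$-ambiguous automaton has at least $2^{c_2n\log(2n/d)}$
  states.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), Theorem~\ref{thm:upper} with $w=\lceil n/d\rceil$ gives at most
$4(8w+4)^n$ states.

Theorem~\ref{thm:lower} proves (b) when $n/d$ exceeds a suitable constant. In
the remaining case, a bound of $2^{\Omega(n)}$ is enough. Leung~\cite{Leu}
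gives a nondeterministic finite-word automaton with $n-1$ states and two
letters for a language $K$ such that every polynomially ambiguous automaton
for $K$ has at least $2^{n-1}-1$ states. For a new letter $\#$, the language
$K\#^\omega$ has a B\"uchi automaton with $n$ states. In a $d$-ambiguous
automaton for $K\#^\omega$, declare final those states from which $\#^\omega$
is accepted, and then delete the $\#$-transitions. The result is a
$d$-ambiguous automaton for $K$, so Leung's bound applies.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

Disambiguation of B\"uchi automata has the same order of growth,
$2^{\Theta(n\log n)}$, as complementation. Ranking a band of $\lceil
n/d\rceil$ branches is an optimal way to reach ambiguity $d$, up to a constant
factor in the exponent.

We have not determined that factor. For $d=1$, the cost lies between
$n^{(1/3-o(1))n}$ and the bound $O(n(0.76n)^n)$ of~\cite{KJC}. It would be
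interesting to know whether disambiguation has a smaller exponent than
complementation. Another direction is to find the corresponding trade-off for
Streett and Rabin automata, where several rankings have to be kept at once.

\end{document}
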